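\documentclass[final]{siamltex}

\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\rmI}{\mathrm{I}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\fkm}{\mathfrak{m}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Real}{\mathrm{Re}}
\newcommand{\set}[1]{\{{#1}\}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\hs}[1]{\|{#1}\|_{\mathrm{HS}}}
\newcommand{\av}[1]{\langle{#1}\rangle}

\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\title{Constructing uniformly random unit norm tight frames and bounding their restricted isometry constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Gaussian matrices have the restricted isometry property with an optimal number of rows, but their rows are not orthogonal and their columns do not have unit norm. Matrices satisfying both constraints, known as unit norm tight frames, form an algebraic variety, and little is known quantitatively about a typical point of it. We show that a uniformly random unit norm tight frame, real or complex and of any size, satisfies the Gaussian restricted isometry bound up to an absolute constant. The proof is based on eigensteps, the interlacing spectra of the partial Gram matrices of a frame. We choose these spectra at random, from last to first, by an algorithm that we call Random Kill. The uniform measure differs from the resulting distribution by a product of one-dimensional densities, one for each eigenstep, and we estimate this product to within a polynomial factor. Once the dimension and the excess of the frame exceed an absolute constant, the same estimate determines the volume of the variety up to a polynomial factor. It also shows that polynomially many runs of Random Kill yield an almost uniform sample, even in the real case, where symplectic methods are not available.
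\end{abstract}

\section{Introduction}

Fix integers $M<N$, let $\bbF$ be $\bbR$ or $\bbC$, and suppose we want $N$ vectors in $\bbF^M$ of which every $K$ are nearly orthonormal. Regarding the vectors $\set{f_n}_{n=1}^N$ as the columns of an $M\times N$ matrix $F$, we measure our success by the \textit{restricted isometry constant}~\cite{CandesT:05}
\begin{equation*}
\delta_K(F):=\max\big\{\big|\norm{Fx}^2-1\big|:\ \norm{x}=1,\ x\text{ has at most $K$ nonzero entries}\big\}.
\end{equation*}
The classical solution is to choose $F$ at random~\cite{BaraniukDDW:08,CandesT:05,FoucartR:13}:

\textsc{Gaussian Restricted Isometry Theorem}. \textit{Let $t>0$ and $\xi:=K\log(eN/K)+t$. If the entries of $F$ are independent centered Gaussians of variance $1/M$, then $\delta_K(F)\leq C(\sqrt{\xi/M}+\xi/M)$ with probability at least $1-e^{-t}$.}

Here and below, $C$ and $c$ are positive absolute constants whose values may change from line to line. Thus $CK\log(eN/K)$ rows suffice to make $\delta_K$ a small constant, and no matrix achieves this with a smaller order of rows~\cite{FoucartR:13}.

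In frame theory one asks for more structure. The matrix $F$ is a \textit{unit norm tight frame} (UNTF) if $FF^*=\frac NM\rmI$ and $\norm{f_n}=1$ for all $n$. Either constraint is easy to impose on a random matrix by itself, and the other then holds approximately; see~\cite{BallasKN:26} and the references there. Randomly chosen rows of a Fourier matrix satisfy both constraints after scaling, and they give restricted isometries at the cost of additional logarithmic factors~\cite{RudelsonV:08}. Such examples, however, say nothing about a typical UNTF.

There are two natural meanings of ``typical.'' The UNTFs form a compact real algebraic variety~\cite{DykemaS:06}, and we write $\nu_{\mathrm{vol}}$ for its normalized Hausdorff measure. Alternatively, we may take a Haar distributed solution of $FF^*=\frac NM\rmI$ and condition it on having unit norm columns. More precisely, let $\Lambda$ be the coarea measure on the regular part of the level set $(\norm{f_n}^2)_{n=2}^N=(1,\dotsc,1)$, and let $Z$ be its mass, so that $Z$ is the joint density of these squared norms at that point. We put $\nu:=\Lambda/Z$ whenever $0<Z<\infty$. The two measures are related by an explicit factor $J\leq1$, given in~\eqref{eq.jacobian} below: $d\nu_{\mathrm{vol}}$ is proportional to $J\,d\nu$.

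Cahill, Mixon and Strawn~\cite{CahillMS:17} proved that a generic UNTF has \textit{full spark}, meaning that every $M$ of its vectors are linearly independent. Needham and Shonkwiler~\cite{NeedhamS:22} used toric symplectic geometry to treat complex frames with other spectra and lengths, and Faldet and Shonkwiler~\cite{FaldetS:25} used the same structure to sample complex UNTFs. These results leave open both the quantitative form of full spark and the sampling of real frames:

\begin{problem}
\label{problem.main}
Does a uniformly random UNTF satisfy the Gaussian restricted isometry bound? Can one sample such a frame efficiently over $\bbR$ as well as over $\bbC$?
\end{problem}

The difficulty is that we condition on $N-1$ equations, whereas a given set of $K$ columns is badly conditioned with probability about $e^{-cM}$. We therefore cannot afford to lose even a constant factor per equation.

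Our approach comes from Fickus, Mixon, Poteet and Strawn~\cite{FickusMPS:13}, who built on~\cite{CahillFMPS:13}. They describe a frame by its \textit{eigensteps}, the spectra of the leading principal submatrices of $F^*F$. Consecutive spectra interlace, and their sums are prescribed by the lengths of the vectors. Their Top Kill algorithm begins with the final spectrum and removes one vector at a time, in such a way that what remains is a feasible problem of the same kind. They then parametrize all of the admissible choices at each step. We make these choices at random.

To do so, let $Y\neq0$ be a traceless self-adjoint operator on a space of dimension $n\geq2$. On the hypersurface $\set{u:\norm u=1,\ u^*Yu=0,\ Yu\neq0}$, let $\fkm_Y$ be surface measure divided by $2\norm{Yu}$ and by the area of the unit sphere. Its mass $p(Y)$ is the density of $u^*Yu$ at zero for a uniform unit vector $u$, and it depends only on the spectrum of $Y$.

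\begin{definition}
\label{definition.random kill}
Let $D$ be the diagonal matrix whose first $M$ diagonal entries are $\frac NM-1$ and whose other $N-M$ diagonal entries are $-1$. \textbf{Random Kill} is the following process:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item For $n=N,\dotsc,2$, let $X_n$ be the compression of $D$ to $\set{u_{n+1},\dotsc,u_N}^\perp$, and draw $u_n$ from $\fkm_{X_n}/p(X_n)$. The run is discarded if $X_n=0$ or $p(X_n)=\infty$.
\item Draw a uniform unit vector $u_1$ from $\set{u_2,\dotsc,u_N}^\perp$, and let $F$ be $\sqrt{N/M}$ times the first $M$ rows of $[u_1\cdots u_N]$.
\end{enumerate}
\end{definition}

The output is a UNTF, and the matrix of $X_n$ in the basis $\set{u_j}_{j=1}^n$ is the leading $n\times n$ block of $X:=F^*F-\rmI$. We write $X_n$ for this block for every UNTF $F$, so that the spectra of the matrices $X_n+\rmI$ are the eigensteps of $F$. The \textit{weight} of $F$ is
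\begin{equation*}
W(F):=\prod_{n=2}^Np(X_n).
\end{equation*}
Its last factor $w:=p(D)$ is an explicit beta density; see~\eqref{eq.beta}. Our main result answers the first question of Problem~\ref{problem.main} for all $M$ and $N$:

\begin{theorem}
\label{theorem.rip}
Let $\bbF$ be $\bbR$ or $\bbC$, let $M<N$, $1\leq K\leq N$ and $t>0$, and put $\xi:=K\log(eN/K)+t$. If $F$ is drawn from $\nu_{\mathrm{vol}}$, or from $\nu$ when it is defined, then with probability at least $1-e^{-t}$,
\begin{equation*}
\delta_K(F)\leq C\bigg(\sqrt{\Big(1-\frac MN\Big)\frac{\xi}{M}}+\frac{\xi}{M}\bigg).
\end{equation*}
\end{theorem}

Along the way, we show that the norm constraints behave independently up to a polynomial factor, and we answer the second question unless $M$ or $N-M$ is smaller than an absolute constant:

\begin{theorem}
\label{theorem.sampling}
There are absolute constants $M_0$, $C$ and $C'$ such that if $\min\set{M,N-M}\geq M_0$, then
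\begin{equation}
\label{eq.volume}
N^{-C}w^{N-1}\leq\int J\,d\Lambda\leq Z\leq N^Cw^{N-1}.
\end{equation}
Moreover, given $0<\varepsilon<1$, put $k:=\lceil CN\log(2/\varepsilon)\rceil$ and $W_*:=kN^Cw^{N-1}/\varepsilon$, and repeat the following steps until a frame is accepted:
\begin{enumerate}
\renewcommand{\labelenumi}{\Alph{enumi}.}
\item Construct $F$ by Random Kill.
\item Let $H$ be the harmonic mean of the weights of $F$ and of $k-1$ independent uniformly random reorderings of its columns.
\item Accept $F$ with probability $J(F)\min\set{1,H/W_*}$.
\end{enumerate}
The accepted frame, with its columns in random order, is distributed within $\varepsilon$ of $\nu_{\mathrm{vol}}$ in total variation. The expected number of rounds is at most $N^{C'}\varepsilon^{-1}\log(2/\varepsilon)$. The same holds for $\nu$ if the factor $J(F)$ is omitted.
\end{theorem}

We count rounds here and do not analyze rounding errors. A step of Random Kill requires a diagonalization and a sample of independent gamma variables conditioned on one linear equation, and $p(X_n)$ is a one-dimensional integral.

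Several of our tools have precedents. Choosing the columns of an orthogonal matrix one at a time, so as to obtain a correlation matrix with given spectrum, goes back at least to Marsaglia and Olkin~\cite{MarsagliaO:84}; our contribution is the comparison with the uniform measure. Sequential importance sampling has been analyzed in a similar spirit for graphs with given degrees~\cite{BayatiKS:10}, and~\eqref{eq.volume} is a coarser analogue of the volume formula for the Birkhoff polytope~\cite{CanfieldM:09}. Bounding a count by revealing the coordinates in random order is familiar from~\cite{Radhakrishnan:97}, and Step~B is the balance heuristic of~\cite{VeachG:95}.

Section~2 relates Random Kill to the uniform measures and gives exact formulas for a single step. In Section~3, we follow the eigensteps of a typical run and obtain a lower bound on $Z$. In Section~4, we instead fix a frame and follow the eigensteps of a random reordering of it. This gives a matching upper bound on the weight, from which we deduce both theorems.

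\section{Preliminaries}

Put $\gamma:=\frac NM-1$ and $\alpha:=\gamma-1$. For every UNTF, the matrix $X=F^*F-\rmI$ has zero diagonal and satisfies
\begin{equation}
\label{eq.quadratic}
X^2=\alpha X+\gamma\rmI,\qquad\sum_{j=1}^N|X_{ij}|^2=\gamma\quad\forall i.
\end{equation}
Thus $T_{ij}:=|X_{ij}|^2/\gamma$ defines a symmetric stochastic matrix of trace zero. Let $1=\mu_1\geq\dotsb\geq\mu_N$ be its eigenvalues. On the manifold $FF^*=\frac NM\rmI$, the gradient of $\norm{f_n}^2$ is $2Fe_n^{}e_n^*(\rmI-\frac MNF^*F)$, and at a UNTF the Gram matrix of these $N$ gradients is $4\frac MN\gamma(\rmI-T)$. Each principal minor of $\rmI-T$ of order $N-1$ equals $\frac1N\prod_{i\geq2}(1-\mu_i)$. By the coarea formula, Hausdorff measure is therefore a constant multiple of $J\,d\Lambda$, where
\begin{equation}
\label{eq.jacobian}
J(F):=\bigg(\frac1e\prod_{i=2}^N(1-\mu_i)\bigg)^{1/2}\leq1.
\end{equation}
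The inequality holds because $1-\mu\leq e^{-\mu}$ and $\sum_{i\geq2}\mu_i=-1$. In particular, $\Lambda$ is invariant under reordering the columns.

We next make two reductions. First, the last $N-M$ rows of $[u_1\cdots u_N]$ give, after scaling, a UNTF for $\bbF^{N-M}$, called the Naimark complement of $F$. Passing to it multiplies $X$ by $-M/(N-M)$. It preserves Haar measure, Random Kill, and the quantities $J$, $W/w^{N-1}$ and $Z/w^{N-1}$. Since all of our distributions are invariant under the isometries of $\bbF^M$, they are determined by the distribution of $X$. Hence both theorems reduce to the case $M\leq N/2$; the factor $1-M/N$ in Theorem~\ref{theorem.rip} comes from this rescaling. Second, $\delta_K\leq K$ always holds, so Theorem~\ref{theorem.rip} is trivial for bounded $M$. From now on we assume that
\begin{equation*}
M_0\leq M\leq N/2,
\end{equation*}
where $M_0$ is a large absolute constant. In this range, the UNTFs form an irreducible real algebraic variety~\cite{CahillMS:17}. No off-diagonal entry of $X$ vanishes identically on it, by symmetry and~\eqref{eq.quadratic}. Consequently, almost every UNTF is \textit{generic}, by which we mean that $X_{ij}\neq0$ whenever $i\neq j$.

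A Haar distributed matrix $[u_1\cdots u_N]$ is obtained by drawing each $u_n$ uniformly from the unit sphere of $\set{u_{n+1},\dotsc,u_N}^\perp$, and we have $\norm{f_n}^2-1=u_n^*X_n^{}u_n^{}$. On the open set where $X_nu_n\neq0$ for all $n\geq2$, the norm constraints form a nonsingular triangular system. By Fubini's theorem, $\Lambda$ is given on this set by the iterated integral against $\fkm_{X_N},\dotsc,\fkm_{X_2}$, followed by the uniform choice of $u_1$. The set contains all generic frames, and so
\begin{equation}
\label{eq.disintegration}
\text{the completed runs of Random Kill have distribution }W^{-1}\,d\Lambda.
\end{equation}

To see that choosing $u_n$ amounts to choosing an eigenstep, let $Y$ have eigenvalues $x_1,\dotsc,x_n$, let $u(j)$ be the coordinates of a unit vector $u$ in an eigenbasis of $Y$, and let $Y'$ be the compression of $Y$ to $u^\perp$. Then
\begin{equation*}
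\frac{\det(z\rmI-Y')}{\det(z\rmI-Y)}=\sum_{j=1}^n\frac{|u(j)|^2}{z-x_j}.
\end{equation*}
As in~\cite{CahillFMPS:13,FickusMPS:13}, the residues parametrize the spectra that interlace with that of $Y$, and $u^*Yu=0$ is the trace condition. Since every traceless spectrum majorizes zero, each such choice leaves a feasible problem.

Put $b:=\frac12$ if $\bbF=\bbR$ and $b:=1$ if $\bbF=\bbC$. For a uniform unit vector, $(|u(j)|^2)_{j=1}^n$ has the Dirichlet distribution with all parameters equal to $b$. This gives $p(Y)$ in two cases that we will need:

\begin{example}
\label{example.two eigenvalues}
If $n=2$ and $Y$ has eigenvalues $\pm x$ with $x>0$, then $p(Y)$ is $1/(\pi x)$ over $\bbR$ and $1/(2x)$ over $\bbC$. Next let $n\geq2M$, and let $Y$ have $M$ eigenvalues equal to $\frac nM-1$ and $n-M$ equal to $-1$. Then $\frac Mn(u^*Yu+1)$ is a beta variable with parameters $bM$ and $b(n-M)$. Applying Stirling's formula to $\Gamma(bn)$ and $\Gamma(b(n-M))$ gives
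\begin{align}
\nonumber
p(Y)&=\frac{\Gamma(bn)}{\Gamma(bM)\Gamma(b(n-M))}\Big(\frac Mn\Big)^{bM}\Big(1-\frac Mn\Big)^{b(n-M)-1}\\
\label{eq.beta}
&=\frac{(bM)^{bM}e^{-bM}}{\Gamma(bM)}\Big(1-\frac Mn\Big)^{-1/2}e^{O(1/n)}.
\end{align}
The case $n=N$ gives $w$, which is therefore of order $\sqrt M$.
\end{example}

For a general spectrum $x$ we use the Fourier transform. Define
\begin{equation*}
\varphi(t):=\prod_{j=1}^n(1-\rmi tx_j)^{-b},\qquad
q(x):=\frac1{2\pi}\int_\bbR\varphi(t)\,dt,\qquad
\av{g}:=\frac{\int_\bbR g(t)\varphi(t)\,dt}{\int_\bbR\varphi(t)\,dt},
\end{equation*}
and write $(a)_k:=\Gamma(a+k)/\Gamma(a)$.

\begin{lemma}
\label{lemma.fourier}
Let $Y$ be traceless with spectrum $x\in\bbR^n$, and suppose $b\cdot\mathrm{rank}(Y)>1$. Then $p(Y)=(bn-1)q(x)$. If $u$ is drawn from $\fkm_Y/p(Y)$, then for all $k_j\geq0$ with sum $k$,
\begin{equation}
\label{eq.moments}
\bbE\prod_{j=1}^n|u(j)|^{2k_j}=\frac{\prod_j(b)_{k_j}}{(bn-1)_k}\Big\langle\prod_{j=1}^n(1-\rmi tx_j)^{-k_j}\Big\rangle.
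\end{equation}
If $\mathrm{rank}(Y)\geq6$, this also holds when one $k_j$ lies in $[-\frac14,0)$ and the others are zero.
\end{lemma}

\begin{proof}
Independent gamma variables $y_j$ of shape $b$ can be written as $y_j=r|u(j)|^2$, where $u$ is a uniform unit vector and $r$ is an independent gamma variable of shape $bn$. We integrate $\prod_jy_j^{k_j}$ against the coarea measure on $\sum_jx_jy_j=0$ in two ways. By homogeneity, the result is $(bn)_{k-1}\int\prod_j|u(j)|^{2k_j}\,d\fkm_Y$.

On the other hand, multiplying the density of $y_j$ by $y_j^{k_j}/(b)_{k_j}$ changes its shape to $b+k_j$. With these new shapes, let $g_+$ and $g_-$ be the densities of $\sum_{x_j>0}x_jy_j$ and $\sum_{x_j<0}|x_j|y_j$. The result is then $\prod_j(b)_{k_j}\int g_+g_-$. One of the two sums has total shape at least $1$, and so has a bounded density. Hence $s\mapsto\int g_+(r+s)g_-(r)\,dr$ is continuous. Its Fourier transform $\prod_j(1-\rmi tx_j)^{-b-k_j}$ is integrable, so Fourier inversion applies at $s=0$. Taking all $k_j=0$ gives $p(Y)$, and dividing by this gives~\eqref{eq.moments}.
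\end{proof}

\section{Random Kill and the abundance of frames}

In this section we show that $Z\geq N^{-C}w^{N-1}$. By~\eqref{eq.disintegration}, the main task is to show that a typical run of Random Kill has weight at least this large. When no eigenvalue of $Y$ dominates the others, $u^*Yu$ is nearly Gaussian, and so $p(Y)$ is nearly determined by the Hilbert--Schmidt norm of $Y$. Accordingly, we call a traceless $Y\neq0$ \textit{diffuse} if
\begin{equation*}
\norm{Y}\leq\varepsilon_0\hs{Y}.
\end{equation*}
Here $\varepsilon_0$ is a small absolute constant. The constants in the next three lemmas do not depend on it, provided it is small enough.

\begin{lemma}
\label{lemma.edgeworth}
Suppose $\sum_jx_j=0$, $\sum_jx_j^2=1$ and $\max_j|x_j|\leq2\varepsilon_0$, and let $\Phi:=\sum_jx_j^4$. Then
\begin{equation*}
q(x)=(2\pi b)^{-1/2}+O(\Phi),\qquad\av{t^2}=1/b+O(\Phi),\qquad\av{t^3}=O(\sqrt\Phi),
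\end{equation*}
and $|\av g|\leq C$ whenever $|g(t)|\leq1+t^4$.
\end{lemma}

\begin{proof}
We may assume that $\Phi\leq4\varepsilon_0^2\leq\frac1{100}$. The function $y\mapsto y^{-1}\log(1+t^2y)$ is convex and decreasing. Jensen's inequality with weights $x_j^2$ thus gives
\begin{equation*}
|\varphi(t)|\leq(1+t^2\Phi)^{-b/(2\Phi)}\leq(1+t^2/100)^{-25},
\end{equation*}
and $e^{-bt^2/2}$ obeys the same bound. Since $|1-\rmi tx_j|\geq1$, Taylor's theorem gives, for all real $t$,
\begin{equation*}
z:=\log\varphi(t)+\tfrac b2t^2=\tfrac b3(\rmi t)^3\textstyle\sum_jx_j^3+O(t^4\Phi),
\end{equation*}
where $|\sum_jx_j^3|\leq\sqrt\Phi$. Using $|e^z-1-z|\leq|z|^2\max\set{1,|e^z|}$, we obtain
\begin{equation*}
\Big|\varphi(t)-e^{-bt^2/2}\Big(1+\tfrac b3(\rmi t)^3\textstyle\sum_jx_j^3\Big)\Big|\leq C\Phi(1+t^8)(1+t^2/100)^{-25}.
\end{equation*}
All of the claims follow by integration.
\end{proof}

Next we show that the vector removed from a diffuse operator behaves much like a uniform unit vector. Part (iii) says that it is closest to isotropic when the spectrum nearly takes only two values, as it does for a tight frame.

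\begin{lemma}
\label{lemma.one step}
Let $Y$ be diffuse of size $n$, and draw $u$ from $\fkm_Y/p(Y)$. Then:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\bbE\exp(\Real\,v^*u)\leq\exp(C\norm v^2/n)$ for every vector $v$,
\item $\bbE(u^*Bu-\frac1n\Tr B)^2\leq C\hs B^2/n^2$ for every real polynomial $B$ in $Y$,
\item $\hs{n\bbE uu^*-\rmI}\leq C\hs A/\hs Y^2$ whenever $A=(Y-r_1\rmI)(Y-r_2\rmI)$ with $r_1,r_2\in\bbR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Scale $Y$ so that $\hs Y=1$. The phases of the $u(j)$'s are uniform, independent of each other, and independent of the moduli.

For (i), the odd moments of $\Real\,v^*u$ vanish, and its moment of order $2k$ is a nonnegative combination of the moments~\eqref{eq.moments}. For a uniform unit vector, the latter equal $\prod_j(b)_{k_j}/(bn)_k$. Since $(bn)_k/(bn-1)_k\leq1+k$, Lemma~\ref{lemma.edgeworth} shows that our moment of order $2k$ is at most $C^k$ times the uniform one. Thus (i) follows from the same estimate on the sphere.

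For (ii), we may subtract a multiple of $\rmI$ so that the eigenvalues $B_j$ of $B$ sum to zero. Writing $\zeta_j:=(1-\rmi tx_j)^{-1}$, we have by~\eqref{eq.moments} that
\begin{equation*}
\bbE(u^*Bu)^2=\frac1{(bn-1)_2}\Big\langle b^2\Big(\sum_jB_j(\zeta_j-1)\Big)^2+b\sum_jB_j^2\zeta_j^2\Big\rangle.
\end{equation*}
Since $|\zeta_j|\leq1$ and $|\zeta_j-1|\leq|tx_j|$, the function being averaged is at most $(1+t^2)\hs B^2$ in modulus.

For (iii), the matrix $n\bbE uu^*$ is diagonal with entries $g(x_j)$, where $g(s):=\frac{bn}{bn-1}\av{(1-\rmi ts)^{-1}}$. This function is real and satisfies $|g''|\leq C$ on $\bbR$. Let $g_0$ be its affine interpolant at $r_1$ and $r_2$. Then $|g(x_j)-g_0(x_j)|\leq C|(x_j-r_1)(x_j-r_2)|$. Since $\norm u=1$ and $u^*Yu=\Tr Y=0$, the vector $(g(x_j)-1)_j$ is orthogonal to $(1)_j$ and to $(x_j)_j$, and hence to $(g_0(x_j)-1)_j$. Its norm is therefore at most that of $(g(x_j)-g_0(x_j))_j$.
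\end{proof}

The Gaussian approximation to $p(X_n)$ has a relative error of order $1/M$ when $n\geq M$. Summed over $N$ steps, this is too large. We need an error of order $1/n$, and we obtain it by comparing each eigenstep with the spectrum of a tight frame. Let $\rho^2:=\gamma/(N-1)$ be the mean square of the off-diagonal entries of $X$, so that $\frac1{2M}\leq\rho^2\leq\frac1M$. We keep track of two functions of the $n$th eigenstep:
\begin{equation*}
R_n:=\frac{\hs{X_n}^2}{s_n^2},\qquad\Theta_n:=\frac{\hs{A_n}^2}{s_n^4},
\end{equation*}
where
\begin{equation*}
s_n^2:=n(n-1)\rho^2,\qquad A_n:=X_n^2-\frac nN(\alpha X_n+\gamma\rmI).
\end{equation*}
By~\eqref{eq.quadratic}, $R_N=1$ and $\Theta_N=0$. We will use repeatedly that $s_n^2$ is of order $n^2/M$ and that $0\leq\alpha\leq\gamma\leq N/M$. For example, suppose that $X_n^2\leq a(\alpha X_n+\gamma\rmI)+\theta s_n^2\rmI$ with $0\leq a\leq2n/N$ and $\theta\geq0$. Then each eigenvalue satisfies $x^2\leq\frac{2n}M(|x|+1)+\theta s_n^2$, and so
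\begin{equation}
\label{eq.operator norm}
\norm{X_n}^2\leq C\Big(\frac1M+\frac1n+\theta\Big)s_n^2.
\end{equation}

\begin{lemma}
\label{lemma.weight}
If $X_n$ is diffuse and $|R_n-1|\leq\frac12$, then
\begin{equation*}
\Big|\log\frac{p(X_n)}w+\frac12\log R_n\Big|\leq C\Big(\Theta_n+\frac1n+\frac{|R_n-1|}M\Big).
\end{equation*}
\end{lemma}

\begin{proof}
Let $x$ and $d$ be the spectra of $X_n$ and $D$, and let $S(x):=\log(\norm xq(x))$, which is invariant under scaling. By Lemma~\ref{lemma.fourier},
\begin{equation*}
\log p(X_n)=\log(b/\rho)-\tfrac12\log R_n+S(x)+O(1/n).
\end{equation*}
It therefore suffices to bound $|S(x)-S(d)|$. The definition of $A_n$ gives $\hs{X_n^2}^2\leq C(\Theta_n+\frac1M+\frac1n)s_n^4$, while $\norm D^2\leq\hs D^2/M$. If $n\leq4M$, the claim now follows from Lemma~\ref{lemma.edgeworth}.

Suppose then that $n>4M$. Since $X_n+\rmI$ has rank at most $M$, we can write $x=x^0+y$. Here $x^0$ is the second spectrum of Example~\ref{example.two eigenvalues}, and $y$ sums to zero and is supported on the $M$ coordinates at which $x^0$ equals $\frac nM-1$. We have $\norm{x^0}^2=\frac{n^2}M(1-\frac Mn)$, so~\eqref{eq.beta} gives $S(x^0)=S(d)+O(1/n)$. Moreover,
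\begin{equation}
\label{eq.y bounds}
\norm y^2=R_ns_n^2-\norm{x^0}^2\leq n+|R_n-1|s_n^2,\qquad
\sum_jy_j^4\leq C\frac{n^2}{M^2}\norm y^2+C\hs{A_n}^2.
\end{equation}
The second bound holds because, if $|y_j|>10n/M$, then the corresponding eigenvalue of $A_n$ is at least $x_j^2/2\geq y_j^2/4$.

Now divide $x$, $x^0$ and $y$ by $s_n$, and put $x^\tau:=x^0+\tau y$ for $0\leq\tau\leq1$. Then $\frac34\leq\norm{x^\tau}^2\leq2$ and $\max_j|x_j^\tau|\leq\max_j|x_j|$. Hence Lemma~\ref{lemma.edgeworth} applies to $x^\tau/\norm{x^\tau}$, with $\Phi\leq C(1/M+\sum_jy_j^4)$. Let $a\leq C/\sqrt M$ be the value of $x^0$ on the support of $y$. Differentiating under the integral sign and using $\sum_jy_j=0$ gives
\begin{equation*}
\frac d{d\tau}S(x^\tau)=\sum_jy_j\big(\ell(a+\tau y_j)-\ell(a)\big),\qquad
\ell(s):=\frac s{\norm{x^\tau}^2}+b\Big\langle\frac{\rmi t}{1-\rmi ts}\Big\rangle,
\end{equation*}
where the average is formed with $x^\tau$. Since $(1-\rmi ts)^{-2}=1+2\rmi ts+O(t^2s^2)$, Lemma~\ref{lemma.edgeworth} gives
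\begin{equation*}
\ell'(s)=\norm{x^\tau}^{-2}-b\av{t^2}-2\rmi bs\av{t^3}+O(s^2)=O(\Phi+s^2).
\end{equation*}
As $\norm y^2\leq2$, it follows that $|S(x)-S(x^0)|\leq C(\norm y^2/M+\sum_jy_j^4)$. Undoing the scaling and applying~\eqref{eq.y bounds} completes the proof.
\end{proof}

It remains to show that, along a typical run, both $\Theta_n$ and $R_n-1$ are of order $1/n$. The errors in Lemma~\ref{lemma.weight} then add up to $O(\log N)$:

\begin{theorem}
\label{theorem.lower bound}
We have $Z\geq N^{-C}w^{N-1}$.
\end{theorem}

\begin{proof}
We choose a small constant $\theta$ after $\varepsilon_0$, then a large constant $n_0$, and finally $M_0$. Call level $n\geq n_0$ \textit{good} if $\Theta_n\leq\theta^2$ and $|R_n-1|\leq\frac12$. By~\eqref{eq.operator norm}, $X_n$ is then diffuse.

Consider one step of Random Kill from a good level $n$, with all expectations conditional on the earlier steps. Write $Y:=X_n$, $A:=A_n$, $s:=s_n$, $u:=u_n$, $z:=Yu$ and $\Pi:=\rmI-uu^*$. Note that $z\perp u$, and that the quadratic defining $A$ has real roots. We have
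\begin{equation*}
\hs{X_{n-1}}^2=\hs Y^2-2\norm z^2,\qquad\norm z^2-\tfrac1n\hs Y^2=u^*Au-\tfrac1n\Tr A.
\end{equation*}
Since $s_{n-1}^2=(1-\frac2n)s^2$, this gives $R_{n-1}-R_n=-2(u^*Au-\frac1n\Tr A)/s_{n-1}^2$. Parts (iii) and (ii) of Lemma~\ref{lemma.one step} therefore yield
\begin{equation}
\label{eq.R step}
|\bbE(R_{n-1}-R_n)|\leq C\Theta_n/n,\qquad\bbE(R_{n-1}-R_n)^2\leq C\Theta_n/n^2.
\end{equation}

Next, $X_{n-1}^2=\Pi Y^2\Pi-zz^*$, and so
\begin{equation*}
A_{n-1}=(1-\tfrac1n)\Pi A\Pi+V,\qquad V:=\tfrac1n\Pi Y^2\Pi-zz^*.
\end{equation*}
The traces and Hilbert--Schmidt norms of $A$ and $Y^2$ are $O(s^2)$. By Lemma~\ref{lemma.one step}(ii), each of $\bbE(u^*Au)^2$, $\bbE\norm z^4$ and $\bbE\hs V^2$ is thus $O(s^4/n^2)$. Part (iii) then gives
\begin{equation*}
\bbE\hs{\Pi A\Pi}^2=\hs A^2-2\bbE u^*A^2u+\bbE(u^*Au)^2\leq\Big(1-\frac{2-C\theta}n\Big)\hs A^2+\frac{Cs^4}{n^2}.
\end{equation*}
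The cross term is
\begin{equation*}
\Tr(\Pi A\Pi V)=\Big(\tfrac1n\Tr(AY^2)-u^*AY^2u\Big)+\tfrac1n\Big((u^*Au)\norm z^2-2u^*AY^2u\Big).
\end{equation*}
By part (iii) and the bound $\hs{AY^2}\leq\varepsilon_0^2\hs Y^2\hs A$, the first summand has expectation at most $C\varepsilon_0^2\hs A^2/n$. The second has expectation $O(s^4/n^2)$, since $\bbE uu^*\leq\frac Cn\rmI$. Altogether,
\begin{equation*}
\bbE\hs{A_{n-1}}^2\leq\Big(1-\frac{4-C(\theta+\varepsilon_0^2)}n\Big)\hs A^2+\frac{Cs^4}{n^2}.
\end{equation*}
Dividing by $s_{n-1}^4$, we find that for sufficiently small $\varepsilon_0$ and $\theta$,
\begin{equation}
\label{eq.Theta step}
\bbE\Theta_{n-1}\leq\Big(1+\frac1{2n}\Big)\Theta_n+\frac C{n^2}.
\end{equation}

Now freeze the values of $R_n$ and $\Theta_n$ at the first level that is not good. The frozen sequences still satisfy~\eqref{eq.R step} and~\eqref{eq.Theta step}. Downward induction from $\Theta_N=0$ gives $\bbE\Theta_n\leq C/n$ for all $n\geq n_0$. We split the increments of $R_n$ into their conditional means and martingale differences. Then~\eqref{eq.R step} gives
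\begin{align*}
\bbE|R_n-1|&\leq\sum_{k>n}\frac C{k^2}+\bigg(\sum_{k>n}\frac C{k^3}\bigg)^{1/2}\leq\frac Cn,\\
\bbE\bigg|\sum_{n=n_0+1}^N(R_n-1)\bigg|&\leq\sum_{k\leq N}\frac Ck+\bigg(\sum_{k\leq N}\frac Ck\bigg)^{1/2}\leq C\log N,
\end{align*}
because $R_{k-1}-R_k$ occurs at most $k$ times in the latter sum. These constants do not depend on $n_0$. The probability that some level $n\geq n_0$ is not good is at most $\theta^{-2}\bbE\Theta_{n_0}+2\bbE|R_{n_0}-1|$, which is less than $\frac14$ for large $n_0$. We now apply Markov's inequality, Lemma~\ref{lemma.weight} and $\log R_n\leq R_n-1$. With probability at least $\frac12$, all of these levels are good and
\begin{equation}
\label{eq.typical weight}
\prod_{n=n_0+1}^Np(X_n)\geq N^{-C}w^{N-n_0}.
\end{equation}

A crude bound suffices for the remaining steps. Let $Y\neq0$ be traceless of size $n\leq n_0$. Almost every orthonormal basis contains a vector with $u^*Yu>0$ and one with $u^*Yu<0$, so each of these two subsets of the sphere has relative measure at least $1/n$. The isoperimetric inequality then gives $p(Y)\geq c/\norm Y$; here the set where $Yu=0$ is negligible, since $\mathrm{rank}(Y)\geq2$. The compression $Y'$ satisfies $\norm{Y'}\leq\norm Y$. It vanishes only if $Y$ has rank two and $u$ lies in its range, which is a $\fkm_Y$-null event when $n\geq3$. Hence, from a good level $n_0$, the remaining iterated integral has mass at least $c\rho^{-(n_0-1)}\geq cw^{n_0-1}$. Together with~\eqref{eq.typical weight}, this proves the theorem.
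\end{proof}

\section{Reordering eigensteps}

Theorem~\ref{theorem.lower bound} concerns typical runs of Random Kill. It leaves open the possibility that $\nu$ is concentrated on rare runs of very large weight, and such runs do exist:

\begin{example}
Let $N=2M$, and let $F$ consist of two consecutive copies of an orthonormal basis. Then $X_n=0$ for all $n\leq M$, so the factors $p(X_2),\dotsc,p(X_M)$ blow up near $F$. If we instead place equal vectors next to each other, then $X_n$ has eigenvalues $\pm1$ for every even $n$. Only the factor $p(X_3)$ remains singular, and only over $\bbR$. Thus the weight depends heavily on the order of the columns, whereas $\Lambda$ does not.
\end{example}

This suggests that we fix the frame and choose its order at random. The frame in the example has both very large and very small inner products, and we measure these two defects by
\begin{equation*}
\kappa:=\max_{i\neq j}\frac{|X_{ij}|^2}{\rho^2}\in[1,2M],\qquad\omega:=\min_{i\neq j}\frac{|X_{ij}|}\rho\in[0,1].
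\end{equation*}
With Theorem~\ref{theorem.rip} in mind, we allow $K$ of the columns to stay in place.

\begin{theorem}
\label{theorem.upper bound}
There is an absolute constant $c_0>0$, and for each $\eta>0$ a constant $C_\eta$, with the following property. Let $F$ be a generic UNTF, let $0\leq K\leq c_0N$, and put the first $N-K$ columns of $F$ in uniformly random order. Then with probability at least $c/\kappa$,
\begin{equation*}
W\leq N^{C_\eta}C^Ke^{\eta\kappa}\omega^{-\eta}w^{N-1}.
\end{equation*}
\end{theorem}

\begin{proof}
Let $L:=N-K$, and let $Y$ be the leading $L\times L$ block of $X$ before reordering. For $n\leq L$, the matrix $X_n$ is the principal submatrix $Y_I$ on a uniformly random $n$-element subset $I$ of $\set{1,\dotsc,L}$. We estimate $R_n$ and $\Theta_n$ in turn, and we treat small $n$ last.

By~\eqref{eq.quadratic}, we have $\gamma(N-2K)\leq\hs Y^2\leq\gamma(N-K)$, and so $R_L=1+O(K/N)$. Moreover, $R_n$ is the average of $a_{ij}:=|X_{ij}|^2/\rho^2$ over distinct $i,j\in I$. Hence $R_L,R_{L-1},\dotsc$ is a martingale. The row averages $\bar a_i:=\frac1{L-1}\sum_{j\leq L}a_{ij}$ lie in $[0,\frac{N-1}{L-1}]$ and have mean $R_L$, so their variance is at most $R_L(\frac{N-1}{L-1}-R_L)\leq CK/N$. Write
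\begin{equation*}
a_{ij}=R_L+g_i+g_j+g_{ij},\qquad g_i:=\tfrac{L-1}{L-2}(\bar a_i-R_L).
\end{equation*}
Then $\sum_ig_i=0$ and $\sum_{j\neq i}g_{ij}=0$, and the mean square $v$ of the $g_{ij}$'s is at most that of the $a_{ij}$'s, which is at most $\kappa R_L$. For uniformly random distinct indices, these relations give
\begin{equation*}
\bbE g_{ij}g_{ik}=-\frac v{L-2},\qquad\bbE g_{ij}g_{kl}=\frac{2v}{(L-2)(L-3)}.
\end{equation*}
It follows that
\begin{equation}
\label{eq.R reorder}
\bbE R_n=1+O\Big(\frac KN\Big),\qquad\Var R_n\leq C\Big(\frac\kappa{n^2}+\frac K{Nn}\Big).
\end{equation}

To estimate $\Theta_n$, let $B_n:=(Y_I)^2-\frac nL(Y^2)_I$. Its $(i,j)$th entry is
\begin{equation*}
\sum_{k\leq L}\Big(1_{k\in I}-\frac nL\Big)X_{ik}X_{kj}.
\end{equation*}
Given that $i,j\in I$, the other indices are sampled without replacement, each with probability $\frac nL+O(\frac1N)$. The conditional second moment of this entry is thus at most $C\frac nN\sum_k|X_{ik}|^2|X_{kj}|^2$. Summing over $i\neq j$ and over $i=j$, and using~\eqref{eq.quadratic}, we get
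\begin{equation}
\label{eq.B reorder}
\bbE\hs{B_n}^2\leq C\frac{n^3}{N^3}N\gamma^2+C\frac{n^2}{N^2}\kappa\rho^2N\gamma\leq C\Big(\frac1n+\frac\kappa{n^2}\Big)s_n^4.
\end{equation}
The leading $L\times L$ block of $X^2$ is $\alpha Y+\gamma\rmI=Y^2+Q$, where $0\leq Q\leq\gamma^2\rmI$ and $\Tr Q\leq K\gamma$. Thus $A_n=B_n+n\Delta_I$, where $\Delta:=\frac K{NL}Y^2-\frac1NQ$. We have $\hs\Delta^2\leq CK\gamma^3/N^2$ and $|\Delta_{ii}|\leq C/M$. Therefore $\bbE\hs{n\Delta_I}^2\leq C(\frac K{NM}+\frac1n)s_n^4$, and so
\begin{equation}
\label{eq.Theta reorder}
\bbE\Theta_n\leq C\Big(\frac1n+\frac\kappa{n^2}+\frac KN\Big).
\end{equation}
Since $Q\geq0$, we also have
\begin{equation}
\label{eq.order relation}
X_n^2\leq\tfrac nL(\alpha X_n+\gamma\rmI)+\hs{B_n}\rmI.
\end{equation}
For $n>L$ the spectrum of $X_n$ is not random. Replacing $L$ by $n$ in the above shows that~\eqref{eq.R reorder} and~\eqref{eq.Theta reorder} still hold. For small $c_0$, it also shows that $|R_n-1|\leq\frac14$ and, by~\eqref{eq.operator norm}, that $X_n$ is diffuse.

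Fix a small constant $\theta$ and then a large constant $C_1$, and let $n_1:=\lceil C_1\sqrt\kappa\rceil$. We have $n_1\leq L$ since $M_0$ is large. By Kolmogorov's maximal inequality and~\eqref{eq.R reorder}, with probability at least $\frac9{10}$ we have $|R_n-1|\leq\frac12$ for all $n\geq n_1$. By~\eqref{eq.B reorder} and a union bound, with probability at least $\frac9{10}$ we have $\hs{B_n}\leq\theta s_n^2$ for all $n$ of the form $\min\set{2^jn_1,L}$. For such $n$, \eqref{eq.order relation} implies~\eqref{eq.operator norm}. Interlacing makes $\norm{X_n}$ nondecreasing in $n$, so~\eqref{eq.operator norm} extends, with a larger constant, to the levels in between.

On these two events, every $X_n$ with $n\geq n_1$ is therefore diffuse, and Lemma~\ref{lemma.weight} gives
\begin{equation}
\label{eq.sum of logs}
\sum_{n\geq n_1}\log\frac{p(X_n)}w\leq\bigg|\sum_{n\geq n_1}(R_n-1)\bigg|+C\sum_{n\geq n_1}\Big((R_n-1)^2+\Theta_n+\frac1n+\frac{|R_n-1|}M\Big).
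\end{equation}
By the martingale property, the covariance of $R_n$ and $R_{n'}$ is $\Var R_{\max\set{n,n'}}$. Hence $\sum_n(R_n-1)$ has mean $O(K)$ and variance at most $2\sum_nn\Var R_n\leq C(\kappa\log N+K)$. By~\eqref{eq.R reorder}, \eqref{eq.Theta reorder} and $\kappa\leq2M$, the last sum in~\eqref{eq.sum of logs} has expectation at most $C(\sqrt\kappa+K+\log N)$. Thus, with probability at least $\frac12$, both events occur and
\begin{equation}
\label{eq.high levels}
\sum_{n\geq n_1}\log\frac{p(X_n)}w\leq C\big(K+\log N+\sqrt{\kappa\log N}\big).
\end{equation}

None of these conditions involves the order of the first $n_1$ columns among themselves. Since $R_{n_1}\geq\frac12$, two of those columns have $|X_{ij}|^2\geq\rho^2/2$, and they come first with conditional probability at least $n_1^{-2}\geq c/\kappa$. Suppose that they do. Then $p(X_2)\leq C/\rho$ by Example~\ref{example.two eigenvalues}.

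For $3\leq n<n_1$, order the eigenvalues of $X_n$ so that $|x_1|\geq|x_2|\geq\dotsb$. Interlacing with $X_2$ gives $x_2^2\geq\rho^2/2$. Over $\bbC$, this already implies $q(x)\leq C/\rho$. Over $\bbR$, we also use
\begin{equation*}
|x_1x_2x_3|\geq|\det X_3|=2|X_{12}X_{13}X_{23}|\geq2(\omega\rho)^3,\qquad|x_1|\leq n\sqrt\kappa\rho.
\end{equation*}
These give $|x_3|\geq\omega^3\rho/(n^2\kappa)$, and so
\begin{equation*}
q(x)\leq\int_\bbR(1+t^2\rho^2/2)^{-1/2}(1+t^2x_3^2)^{-1/4}\,dt\leq\frac C\rho\log\frac{en\kappa}\omega.
\end{equation*}
Since $w$ is of order $1/\rho$, we conclude in both cases that
\begin{equation}
\label{eq.low levels}
\sum_{n=2}^{n_1-1}\log\frac{p(X_n)}w\leq C\sqrt\kappa\big(\log(2\kappa)+\log\log(3/\omega)\big).
\end{equation}
The right-hand sides of~\eqref{eq.high levels} and~\eqref{eq.low levels} add up to at most $CK+C_\eta\log N+\eta\kappa+\eta\log(1/\omega)$.
\end{proof}

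The two defects are themselves determined by pairs of columns. We can therefore control them by applying Theorem~\ref{theorem.upper bound} with $K=2$. From here on, $\bbE$ and $\bbP$ refer to the first $c_0N$ steps of Random Kill. As noted in the preceding proof, the operators $X_n$ met in these steps are always diffuse.

\begin{theorem}
\label{theorem.comparison}
There is an absolute constant $\eta>0$ such that, with $h:=e^{-2\eta\kappa}\omega^\eta$, the following hold:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $Z\leq N^Cw^{N-1}$ and $\int h^{-1}\,d\nu\leq N^C$,
\item $\int J\,d\nu\geq N^{-C}$, and so $\nu_{\mathrm{vol}}\leq N^C\nu$,
\item if an event $\mathcal A$ depends only on the last $K\leq c_0N$ columns, then both $\nu(\mathcal A)$ and $\nu_{\mathrm{vol}}(\mathcal A)$ are at most $N^CC^K\bbP(\mathcal A)^{1/2}$.
\end{enumerate}
\end{theorem}

\begin{proof}
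Let $\psi\geq0$ be a function of the last $K\leq c_0N$ columns. By~\eqref{eq.disintegration}, we have $\bbE\psi\geq\int\psi W^{-1}\,d\Lambda$. Since $\Lambda$ is invariant under reordering, we may replace $W^{-1}$ by its average over all orders of the other columns. Theorem~\ref{theorem.upper bound} and the inequality $1/\kappa\geq\eta e^{-\eta\kappa}$ then give, for any fixed $\eta$,
\begin{equation}
\label{eq.comparison}
\int\psi h\,d\Lambda\leq N^CC^Kw^{N-1}\,\bbE\psi.
\end{equation}

For (i), note that with $a_{ij}=|X_{ij}|^2/\rho^2$,
\begin{equation*}
h^{-2}\leq e^{8\eta\kappa}+\omega^{-4\eta}\leq\sum_{i\neq j}\psi_{ij},\qquad\psi_{ij}:=e^{8\eta a_{ij}}+a_{ij}^{-2\eta}.
\end{equation*}
We have $X_{N-1,N}=u_{N-1}^*Du_N^{}$. Since $D^2=\alpha D+\gamma\rmI$, the vector $Du_N$ is an eigenvector of $X_{N-1}$ of squared norm $\gamma=(N-1)\rho^2$. For a small absolute constant $\eta$, Lemma~\ref{lemma.one step}(i) therefore bounds the expectation of the first term of $\psi_{N-1,N}$ by a constant. Formula~\eqref{eq.moments} with exponent $-2\eta$, together with Lemma~\ref{lemma.edgeworth}, does the same for the second term. By symmetry and~\eqref{eq.comparison},
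\begin{equation*}
\int h^{-1}\,d\Lambda\leq N^2\int\psi_{N-1,N}h\,d\Lambda\leq N^Cw^{N-1}.
\end{equation*}
Since $h\leq1$, this and Theorem~\ref{theorem.lower bound} prove (i). Moreover, \eqref{eq.comparison} becomes
\begin{equation}
\label{eq.normalized comparison}
\int\psi h\,d\nu\leq N^CC^K\,\bbE\psi.
\end{equation}

For (ii), use (i) to choose $C_2$ so that the event $\mathcal G:=\set{h\geq N^{-C_2}}$ has $\nu(\mathcal G)\geq\frac34$. On $\mathcal G$ we have $\kappa\leq C\log N$ and $\omega\geq N^{-C}$. Let $k:=\lceil\log N\rceil$ and $\psi:=\prod_{j=N-k}^{N-1}a_{jN}^2$. Applying Lemma~\ref{lemma.one step}(i) to $X_{jN}=u_j^*Du_N^{}$ at each step gives $\bbE\psi\leq C^k$, and so $\int\psi h\,d\nu\leq N^C$. By symmetry, we may replace $\psi$ here by its average over all choices of $k$ distinct indices $j$. This average is at least
\begin{equation*}
\bigg(\frac1N\max\Big\{0,\ \sum_ja_{jN}^2-k\kappa^2\Big\}\bigg)^k.
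\end{equation*}
For a large constant $C_3$, Markov's inequality thus shows that the part of $\mathcal G$ on which $\sum_ja_{jN}^2>C_3N$ has measure at most $N^{-2}$. The same holds for every column. Hence, on a subset of $\mathcal G$ of measure at least $\frac12$,
\begin{equation*}
\sum_i\mu_i^2=\hs T^2=\frac1{(N-1)^2}\sum_{i,j}a_{ij}^2\leq C.
\end{equation*}
Every off-diagonal entry of $T$ is at least $\omega^2/(N-1)$, so $1-\mu_2\geq\omega^2$. For $-1\leq\mu\leq1-\omega^2$, we have $\log(1-\mu)\geq-\mu-C\mu^2\log(e/\omega)$. It follows that $J\geq N^{-C}$ on this subset. Since $J\leq1$ everywhere, this proves (ii).

Finally, the Cauchy--Schwarz inequality gives $\nu(\mathcal A)^2\leq\int_{\mathcal A}h\,d\nu\int h^{-1}\,d\nu$. Thus (iii) follows from~\eqref{eq.normalized comparison}, (i) and (ii).
\end{proof}

We now return to the two questions of Problem~\ref{problem.main}, beginning with the second.

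\emph{Proof of Theorem~\ref{theorem.sampling}:}
Theorems~\ref{theorem.lower bound} and~\ref{theorem.comparison} give~\eqref{eq.volume}. By~\eqref{eq.disintegration}, a single round accepts $F$ with density $J(F)W(F)^{-1}\min\set{1,H/W_*}$ with respect to $\Lambda$, averaged over the reorderings of Step~B. Once the output is put in random order, the $k$ orders that enter $H$ are independent, uniform and interchangeable. We may therefore replace $W(F)^{-1}$ by its average $H^{-1}$ over them. Thus the output of a round has distribution $W_*^{-1}J(F)a(F)\,d\Lambda$, where $a(F)$ is the mean of $\min\set{1,W_*/H}$ over $k$ independent uniform orders of $F$.

Since $H$ is at most $k$ times the least of the $k$ weights, $1-a(F)$ is at most the probability that all of them exceed $W_*/k$. By Theorem~\ref{theorem.comparison}, there is a constant $C_4$ such that $h^{-1}\leq N^{C_4}/\varepsilon$ outside a set of $\nu_{\mathrm{vol}}$-measure $\varepsilon/4$. For such frames, we apply Theorem~\ref{theorem.upper bound} with $K=0$. If the constant $C$ in the definitions of $k$ and $W_*$ is large enough, it gives
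\begin{equation*}
1-a(F)\leq(1-c/N)^k\leq\varepsilon/4.
\end{equation*}
Hence $a\leq1$ and $\int a\,d\nu_{\mathrm{vol}}\geq1-\varepsilon/2$, which gives the bound on the total variation. By~\eqref{eq.volume}, each round accepts with probability at least $\frac1{2W_*}\int J\,d\Lambda\geq\varepsilon/(2kN^{2C})$. The proof for $\nu$ is the same, with $J$ replaced by $1$.
\qquad\endproof

For the first question, symmetry lets us assume that the $K$ columns under consideration are the first ones that Random Kill removes, and for these we have a martingale.

\emph{Proof of Theorem~\ref{theorem.rip}:}
By the reductions of Section~2, we may assume that $M_0\leq M\leq N/2$. If $K>c_0N$, then $\delta_K\leq\norm X\leq N/M\leq C\xi/M$ for every UNTF. So let $K\leq c_0N$, and fix a unit vector $x$ supported on the last $K$ coordinates. Define
\begin{equation*}
g_n:=\sum_{j\geq n}x_jf_j,\qquad Q_n:=\norm{g_n}^2-\sum_{j\geq n}|x_j|^2,
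\end{equation*}
so that $Q_{N+1}=0$ and $Q_{N-K+1}=x^*Xx$. We have
\begin{equation*}
Q_n-Q_{n+1}=2\Real(x_ng_{n+1}^*f_n^{})=\Real\,v_n^*u_n^{},
\end{equation*}
where $v_n$ is determined by the earlier steps and $\norm{v_n}^2\leq4\frac NM|x_n|^2(1+Q_{n+1})$.

Given $\delta>0$, stop this process when $|Q_n|$ first reaches $\delta$, and let $Q$ be its final value. Applying Lemma~\ref{lemma.one step}(i) at each step gives $\bbE e^{sQ}\leq\exp(Cs^2(1+\delta)/M)$ for all real $s$. Optimizing in $s$, we obtain
\begin{equation*}
\bbP\big(|x^*Xx|\geq\delta\big)\leq\bbP\big(|Q|\geq\delta\big)\leq2\exp\Big(-\frac{cM\delta^2}{1+\delta}\Big).
\end{equation*}
The unit sphere of $\bbF^K$ has a $\frac14$-net of at most $9^{2K}$ points. The norm of a self-adjoint matrix is at most twice the largest modulus of its quadratic form on this net. We apply Theorem~\ref{theorem.comparison}(iii) to each point of the net. Since both measures are invariant under reordering, we may then take a union bound over all supports. Under either measure, the probability that $\delta_K\geq2\delta$ is thus at most
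\begin{equation*}
\binom NKN^CC^K\exp\Big(-\frac{cM\delta^2}{1+\delta}\Big)\leq\exp\Big(CK\log\frac{eN}K-\frac{cM\delta^2}{1+\delta}\Big),
\end{equation*}
where we have used $\log N\leq K\log(eN/K)$. This is at most $e^{-t}$ when $\delta$ is a sufficiently large constant multiple of $\sqrt{\xi/M}+\xi/M$.
\qquad\endproof

\end{document}
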